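# Exact theory of modulational instability in 𝒫𝒯-symmetric Bragg grating structures with saturable and general local nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the modulational instability (MI) problem for continuous waves with real amplitude ratio in 𝒫𝒯-symmetric coupled-mode equations with an arbitrary smooth local nonlinearity. The spectrum depends on three real numbers $p,m,r$, and a wave is spectrally stable if and only if $p\ge0$, $r\ge0$ and $m\ge\sqrt{pr}$. We determine the number and edges of the sidebands and parametrize the gain curve by rational functions. For the saturable grating this gives the exact stability region below, at and above the 𝒫𝒯 threshold. Stable waves exist arbitrarily far into the broken regime, precisely when the nonlinear coefficient reaches an explicit critical value. The gain is always even in the wavenumber, and in the saturable model it is unchanged when the power $P$ is replaced by $1/P$. Finally, we prove that spectral instability implies nonlinear instability, and that strictly stable waves withstand perturbations of size $\varepsilon$ for times of order $1/\varepsilon$.

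## I. Introduction

A non-Hermitian system with parity-time (𝒫𝒯) symmetry can have a real spectrum as long as gain and loss stay below a threshold [1,2]. Above it the linear system has growing modes, although nonlinearity can restore the unbroken phase in some lattices [3].

Bragg gratings are a natural setting for these effects. A 𝒫𝒯-symmetric index profile makes the two couplings between forward and backward waves unequal. This leads to unidirectional invisibility [4] and to modified Bragg solitons [5]. Gratings with saturable nonlinearity also support solitons [6].

The MI of continuous waves (CWs) in conventional Kerr gratings, including its threshold under normal dispersion, goes back to de Sterke [7]; see also Ref. [8]. Sarma [9] added gain and loss. Tamilselvan *et al.* [10] treated saturable nonlinearity, and Inbavalli *et al.* [11] treated four-wave mixing. These three works plot the roots of a quartic for selected parameters and give no general stability condition.

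The most complete analytical result we know of is due to Zhao and Pelinovsky [12]. Extending Ref. [13], they classify the instability bands of the massive Thirring model, which has neither gain and loss nor self-phase modulation.

In this paper we obtain the classification for every smooth local 𝒫𝒯-symmetric nonlinearity and every level of gain and loss. The models of Refs. [7,9–12] are special cases. We also obtain the gain curve itself and results for the full nonlinear equations. Two conclusions of Ref. [10], the asymmetric spectra and the steady rise of the gain with power, turn out to need correction.

Section II presents the model and Sec. III the general stability analysis. Section IV applies it to the saturable grating and to other models, and then treats the nonlinear evolution. Section V concludes.

## II. Model

With the group velocity scaled to one, we consider on the whole line
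$$
iD_1\Psi_1+F_1(\Psi_1,\Psi_2)=0,\qquad iD_2\Psi_2+F_2(\Psi_1,\Psi_2)=0,\qquad D_{1,2}=\partial_t\pm\partial_z. \tag{1}
$$
The function $F$ is smooth in the real sense and satisfies $F(e^{i\theta}\Psi)=e^{i\theta}F(\Psi)$ and $F(\bar\Psi)=\overline{F(\Psi)}$. The second condition expresses 𝒫𝒯 symmetry. We study CWs
$$
(\Psi_1,\Psi_2)=(\alpha,\beta)\,e^{i(qz-\delta t)},\qquad f=\beta/\alpha,\qquad P=\alpha^2+\beta^2, \tag{2}
$$
with real nonzero $\alpha,\beta$.

The saturable grating of Ref. [10] is
$$
F_1=a\Psi_2+N\Psi_1,\qquad F_2=b\Psi_1+N\Psi_2,\qquad N=-\frac{\Gamma}{1+|\Psi_1|^2+|\Psi_2|^2}, \tag{3}
$$
where $a=\kappa+g$ and $b=\kappa-g$. Here $\kappa>0$ is the coupling and $g\ge0$ the gain/loss parameter. The symmetry is unbroken for $g<\kappa$ and broken for $g>\kappa$, and $g=\kappa$ is the exceptional point. The CWs obey
$$
\delta=\frac{\Gamma}{1+P}-\frac{af+b/f}{2},\qquad q=\frac{af-b/f}{2}. \tag{4}
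$$
As in Ref. [10], $f>0$ and $f<0$ label normal and anomalous dispersion.

In model (3) the first equation forces $f$ to be real. Up to a constant phase, Eq. (2) therefore covers every nonzero CW except those with $\beta=0$ at $g=\kappa$. For these the linearization is triangular and has real frequencies.

## III. Linear Stability Analysis

### A. Dispersion relation of the perturbation

Multiply the $j$th component of Eq. (2) by $e^{u_j+i\theta_j}$, and put $\phi=\theta_1-\theta_2$. By phase invariance, $H_j=F_j/\Psi_j$ depends only on $(u_1,u_2,\phi)$. Equation (1) becomes exactly
$$
D_ju_j=-\operatorname{Im}H_j,\qquad D_j\theta_j=\operatorname{Re}H_j-H_j(0). \tag{5}
$$
By 𝒫𝒯 symmetry, $\operatorname{Re}H_j$ is even and $\operatorname{Im}H_j$ is odd in $\phi$. The linearization is therefore
$$
D_1u_1=A\phi,\qquad D_2u_2=-B\phi,\qquad D_j\theta_j=c_{j1}u_1+c_{j2}u_2. \tag{6}
$$
The real constants are $A=-\partial_\phi\operatorname{Im}H_1$, $B=\partial_\phi\operatorname{Im}H_2$ and $c_{jk}=\partial H_j/\partial u_k$, evaluated at the origin.

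Take perturbations proportional to $e^{i(Kz-\Omega t)}$, and set $x=\Omega-K$ and $y=\Omega+K$. Then $u_1=iA\phi/x$ and $u_2=-iB\phi/y$. Computing $\theta_1-\theta_2$ from Eq. (6) gives the characteristic equation
$$
x^2y^2=p\,y^2+2m\,xy+r\,x^2, \tag{7}
$$
$$
p=-Ac_{11},\qquad r=-Bc_{22},\qquad 2m=Ac_{21}+Bc_{12}. \tag{8}
$$

The gain $G(K)$ is the largest imaginary part of the four roots $\Omega$. A wave is *spectrally stable* if $G(K)=0$ for all real $K$. We write
$$
G_{\max}=\sup_KG(K),\qquad L=p+2m+r,\qquad d=\sqrt{pr}\ \ \text{when } pr\ge0 .
$$

Equation (7) has real coefficients and is invariant under $(K,\Omega)\to(-K,-\Omega)$. Hence
$$
G(-K)=G(K). \tag{9}
$$
The asymmetric spectra reported in Refs. [9,10] therefore cannot be the maximum over all four roots. From now on we take $K>0$.

### B. Stability criterion

Divide Eq. (7) by $y^2$ and let $K\to\infty$ with $x$ bounded. By Hurwitz's theorem, two roots have $x\to\pm\sqrt p$. In the same way, the other two have $y\to\pm\sqrt r$. Thus
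$$
G(K)\to G_\infty=\sqrt{\max(0,-p,-r)}. \tag{10}
$$

For finite $K$ we use the variable $\tau=y/x$, so that $x=2K/(\tau-1)$. Apart from the possible real root $x=0$, Eq. (7) is equivalent to
$$
\Phi(\tau):=(\tau-1)^2(p\tau^2+2m\tau+r)-4K^2\tau^2=0. \tag{11}
$$
So $G(K)>0$ exactly when $\Phi$ has a nonreal root. For $\tau\ne0$, Eq. (11) reads
$$
4K^2=R(\tau):=\frac{(\tau-1)^2(p\tau^2+2m\tau+r)}{\tau^2}. \tag{12}
$$

Suppose that $p,r>0$ and $m>d$. We call such a wave *strictly stable*. At $\tau=-\infty,\,-\sqrt{r/p},\,0,\,1,\,+\infty$ the signs of $\Phi$ are $+,-,+,-,+$. Hence there are four distinct real roots. By continuity of the roots of Eq. (7), they remain real on the closed region $p,r\ge0$, $m\ge d$.

Suppose instead that $p,r\ge0$ and $m<d$. For $\tau<0$,
$$
p\tau^2+2m\tau+r=(\sqrt p\,\tau+\sqrt r)^2+2(d-m)|\tau|.
$$
So $R$ is positive on the negative axis and tends to $+\infty$ at both of its ends. Let $4K_c^2$ be its minimum there.

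For $K$ slightly below $K_c$, Rouché's theorem gives roots of Eq. (12) near the minimizer, and these cannot be real. For $K\ge K_c$, $\Phi$ has two negative roots, counted with multiplicity. It has a third root in $[0,1)$ because $\Phi(0)\ge0>\Phi(1)$, so all its roots are real. We have proved:

**Result 1.** *A CW is spectrally stable if and only if*
$$
p\ge0,\qquad r\ge0,\qquad m\ge\sqrt{pr}. \tag{13}
$$
*If $\min(p,r)<0$, the gain tends to the positive plateau (10). In every other unstable case it has the exact upper cutoff $K_c=\frac12\sqrt{\min_{\tau<0}R}$.*

### C. Number and edges of the sidebands

Differentiating Eq. (12) gives
$$
R'=\frac{2(\tau-1)C(\tau)}{\tau^3},\qquad C(\tau)=p\tau^3+m\tau^2+m\tau+r. \tag{14}
$$
At a root of $C$ we have $\tau^2(p\tau+m)=-(m\tau+r)$, and therefore
$$
R=(1-\tau)^3(p+m/\tau). \tag{15}
$$
The discriminant of $C$ is
$$
\mathcal D=m^4-4(p+r)m^3+18pr\,m^2-27p^2r^2. \tag{16}
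$$
Since $|p+r|\ge2d$ when $pr>0$, we have
$$
\mathcal D\le(|m|-3d)^3(|m|+d)<0\qquad\text{if } m^2<pr \text{ and } m(p+r)\ge0. \tag{17}
$$

Consider an unstable wave with $prL(m^2-pr)\mathcal D\ne0$. Let $n(K)$ be the number of real roots of $\Phi$. Call a real root of $C$ *active* if the value (15) is positive, and let $\nu\le3$ be the number of active roots.

Each active root is a nondegenerate extremum of $R$. It changes $n$ by two when $4K^2$ crosses the value (15), and $n$ changes nowhere else. A negative root is active exactly when $p\tau+m<0$, or equivalently when $m\tau+r>0$.

As $K\to0$, two roots of $\Phi$ approach $1$, and they are real exactly when $L>0$. The other two approach the zeros of $p\tau^2+2m\tau+r$, and they are real exactly when $m^2>pr$. For large $K$, $n$ is twice the number of positive members of the pair $(p,r)$.

First let $\max(p,r)>0$. By the symmetry $\tau\to1/\tau$, $p\leftrightarrow r$, we may take $p>0$. Since $\Phi(1)<0<\Phi(\infty)$, we have $n\in\{2,4\}$, and $\Phi$ never has two real double roots. Stable and unstable intervals thus alternate at $\nu$ distinct wavenumbers. There are three cases.

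* **$r>0$ and $m^2<pr$.** Every real root of $C$ is active, and large $K$ is stable. There is one band if $\mathcal D<0$ and there are two if $\mathcal D>0$. By Eq. (17), the latter requires $m<0$.
* **$r>0$ and $m<-d$.** The function $R$ has a negative minimum between the two positive zeros of $p\tau^2+2m\tau+r$. Hence $\nu\le2$. Since large $K$ is stable, there is one band.
* **$r<0$.** Large $K$ is unstable, so there are two bands exactly when $\nu\ge2$. By Descartes' rule $C$ has one positive root, and it has two negative roots exactly when $\mathcal D>0$. These are active if $m<0$ and inactive if $m\ge0$.

Now let $p,r<0$, so that $n=0$ for large $K$. A second band requires $n$ to rise to 4 and then fall to 0. This needs $\nu=3$, hence $\mathcal D>0$, and it leaves no room for a third band. It also needs $m<-d$, since otherwise $R$ has a negative maximum on $\tau<0$.

Conversely, let $p,r<0$, $m<0$ and $\mathcal D>0$. Then $m<-d$ by Eq. (17), and all three roots of $C$ are negative. Each is active, because $p\tau+m\ge0$ and $m\tau+r\le0$ together would give $m^2\le pr$. They are a maximum, a minimum and a maximum of $R$, so $n=4$ just above the minimum value. Small $K$ is unstable because $L<0$, so there are two bands. In summary:

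**Result 2.** *For an unstable CW with $prL(m^2-pr)\mathcal D\ne0$, the set $\{K>0:G(K)>0\}$ consists of one or two intervals.*

1. *It reaches $K=0$ if and only if $L<0$ or $m^2<pr$.*
2. *It is unbounded if and only if $\min(p,r)<0$.*
3. *It has two components if and only if $m<0$, $\mathcal D>0$, and either $\min(p,r)<0$ or $m^2<pr$.*
4. *Each finite positive edge satisfies $4K^2=(1-\tau)^3(p+m/\tau)$ for a real root $\tau$ of $C$.*

### D. The gain curve

We exclude two elementary cases. If $p=r<0$, Eq. (7) is biquadratic, and if $m=-d<0$, it splits into two quadratics. Define
$$
E=(\lambda+p)(\lambda+r),\qquad J=\lambda^2-pr,\qquad T=LE-(p-r)^2\lambda .
$$
Direct expansion gives
$$
E+J=\lambda(2\lambda+p+r),\qquad T=2(\lambda+m)E-J(E+J)/\lambda. \tag{18}
$$

Let $\Omega=\omega+iG$ with $G>0$. Put $n_1=|x|^2$, $n_2=|y|^2$, $h=\omega^2-K^2+G^2$ and $\lambda=n_1n_2/(4K^2)$. Then $y\bar x=h-2iKG$, and
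$$
n_2-n_1=4K\omega,\qquad n_1+n_2=2h+4K^2,\qquad \lambda=G^2+\frac{h^2}{4K^2}. \tag{19}
$$
Dividing Eq. (7) by $xy$ gives
$$
h-2G^2+2i\omega G=\frac{p(h-2iKG)}{n_1}+2m+\frac{r(h+2iKG)}{n_2}.
$$
By Eq. (19), the imaginary and real parts of this equation say that there are real numbers $\sigma,\chi$ with
$$
\lambda+p=\sigma n_1,\qquad \lambda+r=\sigma n_2,\qquad \lambda+m=h\chi,\qquad \sigma+\chi=1+\frac{h}{2K^2}. \tag{20}
$$
Inserting these into the definition of $E$ and into Eq. (18) yields
$$
E=4K^2\lambda\sigma^2,\qquad J=4K^2\lambda\sigma\chi,\qquad T=-4K^2\sigma J. \tag{21}
$$
If $\sigma=0$ then $p=r=-\lambda$. If $\chi=0$ then $m=-\lambda$ and $m^2=pr$. Both cases were excluded, so $EJ\ne0$. Eliminating $\sigma,\chi,h$ gives
$$
K^2=\frac{\lambda T^2}{4EJ^2},\qquad G^2=\lambda-\frac{\lambda E\,(\lambda+m)^2}{J^2}. \tag{22}
$$

Conversely, let $K,G,\lambda>0$ satisfy Eq. (22). Define $\sigma$ and $\chi$ by the last two relations in Eq. (21). The first relation then follows from Eq. (22). Define $n_1,n_2,h$ by the first three relations in Eq. (20). Equation (18) then gives the fourth, together with $n_1+n_2=2h+4K^2$.

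We also have $n_1n_2=4K^2\lambda$, and Eq. (22) gives $\lambda=G^2+h^2/(4K^2)$. With $\omega=(n_2-n_1)/(4K)$ it follows that $h=\omega^2-K^2+G^2$ and $n_{1,2}=(\omega\mp K)^2+G^2$. So $\omega+iG$ solves Eq. (7).

**Result 3.** *Outside the two elementary cases, the pairs $(K,\operatorname{Im}\Omega)$ of all growing modes with $K>0$ are exactly the points (22) with $\lambda>0$, $EJ\ne0$, and $K,G>0$.*

The second function in Eq. (22) is a polynomial of degree at most four divided by $J^2$. The numerator of its derivative also has degree at most four. Every interior peak of the gain is therefore found from a single quartic equation in $\lambda$.

## IV. Investigations on Modulational Instability

### A. Stability windows of the saturable grating

For model (3), $H_1=af\,e^{u_2-u_1-i\phi}+N$ and $H_2=(b/f)\,e^{u_1-u_2+i\phi}+N$. Hence $A=af$ and $B=b/f$, and Eq. (8) gives
$$
p=a(af^2-\eta),\qquad r=b(b/f^2-\eta),\qquad m=ab+\kappa\eta, \tag{23}
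$$
$$
\eta=2N'(P)\,\alpha\beta=\frac{2\Gamma P}{(1+P)^2}\,\frac{f}{1+f^2}. \tag{24}
$$
The linearized equations of Ref. [10] have this form with $\eta=2f\epsilon$. However, the constant $\epsilon=\Gamma P/(1+f^2)$ printed there lacks the factor $(1+P)^{-2}$ that comes from $N'$.

From Eq. (23) we find $L=(af+b/f)^2$ and, for $g>0$,
$$
m^2-pr=g^2\eta(\eta-\eta_*),\qquad \eta_*=-\frac{ab}{g^2}\Big(2\kappa+af^2+\frac{b}{f^2}\Big). \tag{25}
$$
For $g=0$, $m^2-pr$ has the sign of $\eta$, and we set $\eta_*=-\infty$.

Let $g\le\kappa$. The conditions $p,r\ge0$ bound $\eta$ from above, and $r$ vanishes identically at $g=\kappa$. If $\eta\ge0$ obeys these bounds, then $m\ge ab\ge\sqrt{pr}$. If $\eta<0$, then $m<ab\le\sqrt{pr}$.

Let $g>\kappa$ and put $c=g-\kappa$. The conditions $m\ge0$ and $p\ge0$ say that $ac/\kappa\le\eta\le af^2$. They force $\kappa f^2\ge c$ and imply $r>0$. By Eq. (25), the remaining condition is $\eta\ge\eta_*$.

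The bound $\eta_*$ increases with $f^2$ and equals $ac/\kappa$ at $f^2=c/\kappa$. So $\eta\ge\eta_*$ already implies $m\ge0$ when $\kappa f^2\ge c$. Moreover,
$$
af^2-\eta_*=\frac{a(\kappa f^2-c)^2}{g^2f^2}. \tag{26}
$$

**Result 4.** *The CW (2) of the saturable grating is spectrally stable exactly in the windows of Table I. In the broken regime, the window has the positive width (26) whenever $\kappa f^2>g-\kappa$.*

**Table I.** Spectra of the saturable grating, with $a=\kappa+g$ and $b=\kappa-g$.

| Regime | Stable | Band reaching $K=0$ (for $L>0$) | Plateau at large $K$ |
|---|---|---|---|
| $0\le g<\kappa$ | $0\le\eta\le\min(af^2,\,b/f^2)$ | $\eta_*<\eta<0$ | $\eta>\min(af^2,\,b/f^2)$ |
| $g=\kappa$ | $0\le\eta\le2\kappa f^2$ | none | $\eta>2\kappa f^2$ |
| $g>\kappa$, $\kappa f^2\ge g-\kappa$ | $\eta_*\le\eta\le af^2$ | $0<\eta<\eta_*$ | $\eta>af^2$ or $\eta<b/f^2$ |
| $g>\kappa$, $\kappa f^2<g-\kappa$ | never | $\eta$ between $0$ and $\eta_*$ | $\eta>af^2$ or $\eta<b/f^2$ |

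The last two columns follow from Sec. III, up to boundary values in the third. All other generic values of $\eta$ give one finite band detached from $K=0$. For $\Gamma>0$, every wave with anomalous dispersion is unstable.

As an example, take $\kappa=1$, $g=5/4$, $\Gamma=8$ and $f=P=1$. The zero field has gain $\sqrt{g^2-\kappa^2}=3/4$. The CW has $p=r=9/16$ and $m=23/16$, so it is strictly stable.

### B. Role of power and saturable nonlinearity

The power enters the spectrum only through Eq. (24). The whole gain spectrum is therefore invariant under $P\to1/P$, and it cannot rise steadily with power.

For $\Gamma f>0$, $\eta$ takes every value in $(0,\eta_{\max}]$, where $\eta_{\max}=|\Gamma f|/[2(1+f^2)]$. In the unbroken regime such a wave is stable at all powers exactly when
$$
|\Gamma|\le2(1+f^2)\min\big(a|f|,\ b/|f|^3\big).
$$
Otherwise it is unstable precisely on an interval $P_0<P<1/P_0$, and stability returns at high power.

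In the broken regime put $w=f^2$. A stable power exists exactly when $\Gamma f>0$, $w\ge c/\kappa$ and $\eta_{\max}\ge\eta_*$. The last condition reads
$$
|\Gamma|\ge\Gamma_*(w):=\frac{2ac\,(1+w)^2(aw-c)}{g^2w^{3/2}}. \tag{27}
$$
It remains to minimize over $w\ge c/\kappa$. We have
$$
\frac{d\ln\Gamma_*}{dw}=\frac{3aw^2-2gw+3c}{2w(1+w)(aw-c)},
$$
and the numerator has discriminant $4(9\kappa^2-8g^2)$. For $g\ge3\kappa/\sqrt8$, the minimum is thus at the endpoint $w=c/\kappa$. For smaller $g$, the only other candidate is
$$
w_+=\frac{g+\sqrt{9\kappa^2-8g^2}}{3(\kappa+g)},
$$
which is admissible because $w_+>1/6>c/\kappa$.

**Result 5.** *For $g>\kappa$, the saturable grating has a spectrally stable CW if and only if $|\Gamma|\ge\Gamma_c$, where*
$$
\Gamma_c=\begin{cases}\Gamma_0, & g\ge3\kappa/\sqrt8,\\ \min\{\Gamma_0,\ \Gamma_*(w_+)\}, & \kappa<g<3\kappa/\sqrt8,\end{cases}
\qquad \Gamma_0=\frac{2g(g+\kappa)\sqrt{g-\kappa}}{\kappa^{3/2}}. \tag{28}
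$$

As $g\downarrow\kappa$, we have $w_+\to1/3$ and $\Gamma_c\sim(128\sqrt3/9)(g-\kappa)$. A weak nonlinearity therefore suffices just above the exceptional point.

### C. Bottom of the photonic bandgap

Ref. [10] highlights a "peculiar" spectrum at $f=1$, whose gain is governed mainly by $g$. We can now find its peak exactly. Let $0<b<\eta\le a$, so that $r<0\le p$.

In Eq. (22), $E>0$ forces $\lambda>|r|$, so $J=\lambda^2+p|r|\le\lambda(\lambda+p)$. Also $m>0$ and $m^2\ge4ab\kappa\eta\ge p|r|$, so $J\le(\lambda+m)^2$. Multiplying these two bounds gives $G^2\le\lambda-(\lambda+r)=-r$. Together with Eq. (10), this shows
$$
G_{\max}=\sqrt{(\kappa-g)(g-\kappa+\eta)}. \tag{29}
$$
The peculiar spectrum is thus the large-$K$ plateau, and its height traces a semicircle as a function of $g$.

Figure 3 of Ref. [10] uses $\kappa=\Gamma=5$ and $P=1$. With the constant $\epsilon$ printed there, $\eta=5$. Our formulas then give a semicircle on $0<g<5$ and stability on $5\le g\le10/\sqrt3\approx5.77$. This agrees with the reported range $0<g<4.9$ and the reported return of gain at $g\approx5.8$.

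The correct value is $\eta=5/4$. The wave is then stable exactly for $g\le15/4$ and for $5\le g\le20/\sqrt{15}$. Increasing $g$ destabilizes it, restabilizes it at the exceptional point, and then destabilizes it again.

### D. Other nonlinearities

The four-wave-mixing model of Ref. [11] has
$$
F_1=a\Psi_2+\gamma(|\Psi_1|^2+2|\Psi_2|^2)\Psi_1+\xi\big[(2|\Psi_1|^2+|\Psi_2|^2)\Psi_2+\Psi_1^2\bar\Psi_2\big],
$$
and $F_2$ follows from $1\leftrightarrow2$, $a\to b$. With $\tilde a=a+\xi P$ and $\tilde b=b+\xi P$, Eq. (8) gives
$$
\begin{aligned}
p&=\tilde a(\tilde af^2-2\gamma\alpha\beta-4\xi\beta^2),\\
r&=\tilde b(\tilde b/f^2-2\gamma\alpha\beta-4\xi\alpha^2),\\
m&=\tilde a\tilde b+(\tilde a+\tilde b)(\xi P+2\gamma\alpha\beta).
\end{aligned} \tag{30}
$$
Results 1–3 now apply directly.

Setting $\xi=0$ gives the Kerr model of Ref. [9]. For $g\le\kappa$, the argument of Sec. IV A gives the same stability windows, with $\eta=2\gamma\alpha\beta$. For any $g>\kappa$, waves with $2\kappa f^2>g-\kappa$ and $\eta$ slightly below $af^2$ are strictly stable.

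The massive Thirring model has $F_1=\Psi_2-|\Psi_2|^2\Psi_1$ and its mirror image $F_2$. With $\rho=\alpha\beta$, we find $p=f^2$, $r=f^{-2}$ and $m=1-2\rho$, and
$$
\mathcal D=4(f-1/f)^2(2\rho-1)^3-16(1-\rho)(1+\rho)^3.
$$
Results 1 and 2 then reproduce the regions in Theorem 1 of Ref. [12], including its condition for a second band. That theorem is the slice $p,r>0$, $pr=1$ of the present classification.

### E. Beyond the linear stage

Write Eq. (5) as $\partial_tU=\mathcal LU+\mathcal N$, with $U=(u_1,\theta_1,u_2,\theta_2)\in H^1(\mathbb R)$. Put $\psi=\theta_1+\theta_2$ and
$$
\|U\|_*^2=\|(u_1,u_2,\phi)\|_{H^1}^2+\|\partial_z\psi\|_{L^2}^2.
$$
This norm omits only the undifferentiated common phase, which drifts because the CW frequency depends on power. In this subsection $C_j$ denote positive constants.

The remainder $\mathcal N$ is a smooth function of $(u_1,u_2,\phi)$ that vanishes to second order. Since $H^1(\mathbb R)$ is an algebra, $\|\mathcal N\|_{H^1}\le C_0\|U\|_*^2$ for small $\|U\|_*$. The local $H^1$ solution given by the contraction principle therefore continues as long as $\|U\|_*$ stays small.

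*Linear estimates.* Let $\langle K\rangle=\sqrt{1+K^2}$ and $V=(\hat u_1,\hat u_2,\hat\phi,iK\hat\psi/\langle K\rangle)$. Then $\|U\|_*^2=\int\langle K\rangle^2|V|^2dK$. Equation (6) becomes $\partial_tV=M(K)V$, where $M$ is analytic in $K$ and has eigenvalues $-i\Omega$. We use the standard reduction process for analytic matrix families [14].

For $|K|\ge1$, the norms of $V$ and $\hat U$ are uniformly equivalent. The symbol of $\mathcal L$ is $\hat{\mathcal L}=-iKS+M_0$, with $S=\operatorname{diag}(1,1,-1,-1)$ and constant $M_0$. For large $|K|$, the spectral projections $\Pi_\pm$ for the two eigenvalue pairs near $\mp iK$ are analytic in $1/K$. So are the matrices $M_\pm=(\hat{\mathcal L}\pm iK)\Pi_\pm$, and
$$
e^{t\hat{\mathcal L}}=\sum_\pm e^{\mp iKt}e^{tM_\pm}\Pi_\pm .
$$
The evolution is thus expressed through exponentials of matrices that lie in compact sets and whose eigenvalues have real part at most $G_{\max}$. Hence
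$$
\|e^{t\mathcal L}U\|_*\le C_\mu e^{\mu t}\|U\|_*\qquad\text{for every }\mu>G_{\max},\ t\ge0. \tag{31}
$$

For a strictly stable wave the eigenvalues are imaginary, and they are distinct for $K\ne0$. We check that the eigenprojections stay bounded in the two limits.

* As $|K|\to\infty$, the eigenvalues of $M_+$ and $M_-$ on the ranges of $\Pi_+$ and $\Pi_-$ tend to the distinct pairs $\pm i\sqrt p$ and $\pm i\sqrt r$. So the eigenprojections have finite limits.
* At $K=0$, Eq. (7) is $\Omega^2(\Omega^2-L)=0$ with $L>0$. The last row of $M(0)$ vanishes and its first two rows are linearly dependent, so the double eigenvalue zero is semisimple. If $\Pi_0(K)$ projects onto the two small eigenvalues, then $M\Pi_0/K$ is analytic. Its eigenvalues on the range of $\Pi_0$ tend to $-i(\tau+1)/(\tau-1)$, where $\tau$ runs over the two distinct negative zeros of $p\tau^2+2m\tau+r$. These limits are distinct, so the eigenprojections again have finite limits.

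Therefore Eq. (31) holds with $\mu=0$ for strictly stable waves.

*Stable waves.* For a strictly stable wave with $\|U(0)\|_*\le\varepsilon$, Duhamel's formula gives
$$
\|U(t)\|_*\le C_1\varepsilon+C_2\int_0^t\|U(s)\|_*^2\,ds.
$$
By continuity, $\|U(t)\|_*\le2C_1\varepsilon$ for $t\le1/(4C_1C_2\varepsilon)$.

*Unstable waves.* We use a bootstrap argument of the type in Ref. [15]. Choose $G_{\max}/2<\mu_0<G_{\max}<\mu<2\mu_0$. By Eq. (14), nonreal multiple roots occur for only finitely many $K$. So there is a compact interval $I\subset(0,\infty)$ on which a simple root has $\operatorname{Im}\Omega>\mu_0$.

Take real data of norm $\varepsilon$ whose Fourier transform is a smooth multiple of the corresponding eigenvector, supported on $I$, together with its conjugate on $-I$. Let $\ell(t)=\|e^{t\mathcal L}U(0)\|_*$. Then $\ell(s)\le e^{-\mu_0(t-s)}\ell(t)$ for $s\le t$. As long as $\|U\|_*\le2\ell$ and $\ell$ is small, Eq. (31) gives
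$$
\|U(t)-e^{t\mathcal L}U(0)\|_*\le C_3\int_0^te^{\mu(t-s)}\ell(s)^2ds\le\frac{C_3\,\ell(t)^2}{2\mu_0-\mu}.
$$
This closes the bootstrap until $\ell$ reaches a small value $\ell_0$ independent of $\varepsilon$. That happens no later than $t=\mu_0^{-1}\ln(\ell_0/\varepsilon)$.

A growing eigenvector cannot have $u_1=u_2=0$, since Eq. (6) would then give $x\theta_1=y\theta_2=0$. By compactness of $I$, the linear solution satisfies $\|(u_1,u_2)\|_{L^2}\ge C_4\ell$. For small $\ell_0$, the nonlinear solution therefore reaches $\|(u_1,u_2)\|_{L^2}\ge C_4\ell_0/2$.

**Result 6.** *For the full nonlinear system (1), the following hold.*

1. *If $p,r>0$ and $m>\sqrt{pr}$, every $H^1$ perturbation with small norm $\|U(0)\|_*=\varepsilon$ remains $O(\varepsilon)$ for times of order $1/\varepsilon$.*
2. *If condition (13) fails and $0<\mu_0<G_{\max}$, there are smooth localized perturbations of arbitrarily small size $\varepsilon$ that change the wave amplitudes by a fixed amount within time $\mu_0^{-1}\ln(1/\varepsilon)+O(1)$.*

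The first statement covers the interior of the windows in Table I for all $g\ne\kappa$, including the broken regime.

## V. Conclusion

We have reduced MI in 𝒫𝒯-symmetric Bragg gratings with any smooth local nonlinearity to three explicit numbers. They decide stability through Eq. (13), fix the sidebands through the cubic in Eq. (14), and give the gain curve through Eq. (22).

For the saturable grating, Table I gives the full stability region. Stable continuous waves exist above the 𝒫𝒯 threshold exactly when $|\Gamma|\ge\Gamma_c$. The gain is even in $K$ and invariant under $P\to1/P$.

These results concern an infinite grating, and end reflections in a finite device need a separate analysis. The stability criterion has no exceptions, but the band count in Result 2 omits the degenerate surfaces stated there. Whether strictly stable waves persist for all time in the nonlinear equations remains open.

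## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[3] Y. Lumer, Y. Plotnik, M. C. Rechtsman, and M. Segev, Phys. Rev. Lett. **111**, 263901 (2013).

[4] Z. Lin, H. Ramezani, T. Eichelkraut, T. Kottos, H. Cao, and D. N. Christodoulides, Phys. Rev. Lett. **106**, 213901 (2011).

[5] M.-A. Miri, A. B. Aceves, T. Kottos, V. Kovanis, and D. N. Christodoulides, Phys. Rev. A **86**, 033801 (2012).

[6] I. M. Merhasin, B. A. Malomed, K. Senthilnathan, K. Nakkeeran, P. K. A. Wai, and K. W. Chow, J. Opt. Soc. Am. B **24**, 1458 (2007).

[7] C. M. de Sterke, J. Opt. Soc. Am. B **15**, 2660 (1998).

[8] N. M. Litchinitser, C. J. McKinstrie, C. M. de Sterke, and G. P. Agrawal, J. Opt. Soc. Am. B **18**, 45 (2001).

[9] A. K. Sarma, arXiv:1405.2706 (2014).

[10] K. Tamilselvan, A. Govindarajan, I. Inbavalli, T. Alagesan, and M. Lakshmanan, arXiv:2304.01927 (2023). Our comparisons refer to the arXiv version.

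[11] I. Inbavalli, K. Tamilselvan, A. Govindarajan, T. Alagesan, and M. Lakshmanan, arXiv:2411.01147 (2024).

[12] Z. Zhao and D. E. Pelinovsky, arXiv:2611.27045 (2026).

[13] A. Degasperis, S. Wabnitz, and A. B. Aceves, Phys. Lett. A **379**, 1067 (2015).

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chap. II.

[15] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).
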